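\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mbt}{\mathbf{t}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf A short proof of the convergence theorem for\\
multivariable matrix spectral factorization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.5cm
{\small {\bf Abstract.}
Ephremidze and Spitkovsky extended the Janashia--Lagvilava factorization
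method to matrix functions of several variables. Their convergence theorem
rests on the stability of spectral factorization on the circle, which they
quote. We give a short proof of their theorem, the one-variable stability
included, by dividing the factors of two densities by the factor of their
arithmetic mean. We then deduce the convergence properties of the algorithm.
An example shows that its final output need not converge in $L^2$, contrary
to what was asserted. The output always converges in measure, and it
converges in $L^2$ once the correcting multipliers are made unitary.}

\section{Introduction}

The matrix spectral factorization theorem originates in the prediction theory
of stationary processes. Wiener and Masani \cite{WM} proved that a positive
definite matrix function $S\in L^1(\bT)^{d\times d}$ on the unit circle with
$\log\det S\in L^1(\bT)$ can be written as
\begin{equation}\label{MSF}
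S=S_+S_+^*,
\end{equation}
where $S_+$ is outer and has entries in the Hardy space $\bH^2$. Helson and
Lowdenslager \cite{HL} obtained \eqref{MSF} on the torus $\bT^N$. In their
theorem $S_+$ is of {\em outer analytic type}: its Fourier coefficient
vanishes at each $\mathbf k\in\bZ^N$ whose first nonzero coordinate is
negative, and $\log|\det\int S_+|=\int\log|\det S_+|>-\infty$.

A method of computing $S_+$ on the circle was developed by Janashia,
Lagvilava, and Ephremidze \cite{JL}, \cite{JLE}. Ephremidze and Spitkovsky
\cite{ES} carried it over to $\bT^N$ by factorizing in one variable at a time.
Their main theorem \cite[Th.~7.1]{ES} says that factorization in the first
variable is stable, both on the whole torus and on almost all of its sections,
provided that the integrals of $\log\det S$ in this variable converge. The
convergence of the algorithm is derived from it.

The difficulty of that theorem lies in the case $N=1$, which is quoted in
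\cite{ES} from Ephremidze, Janashia, and Lagvilava \cite{EJL11} and goes back
to Barclay \cite{Bar}. The work closest to ours is Barclay's argument, as
presented and made quantitative by Ephremidze, Shargorodsky, and Spitkovsky
\cite{ESS}. Its basic estimate \cite[Lemma~5.2]{Bar} compares two factors
through their determinants at the origin, but it needs a lower bound for one
density and a cut-off of its large eigenvalues. To reach general densities in
\cite{ESS}, one divides by a scalar weight, raises the small eigenvalues to a
level $\eta$, and balances the resulting errors as $\eta\to0$. The weight is
treated by a separate scalar theorem based on conjugate function estimates.

In this paper we keep Barclay's use of the determinant at the origin, but we
compare the factors of two densities $S$ and $T$ with the factor of $(S+T)/2$.
Both quotients are then automatically bounded. This gives one inequality
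(Lemma~\ref{key}) which holds for all factorable densities and takes a few
lines to prove. The theorem of \cite{ES} follows from it by dominated
convergence. No cut-off, scalar reduction, conjugate function, or compactness
argument is involved. Two further ingredients are borrowed: applying Smirnov's
theorem to a quotient of outer factors is the standard way to prove uniqueness
in \eqref{MSF} (see \cite{EJL08}), and the domination which leads from the
circle to the torus is the one used in \cite{ES}.

We also prove the convergence of the algorithm, with one necessary correction.
It is asserted in \cite[Sects.~6, 7]{ES} that the final output always converges
to $S_+$ in $L^2(\bT^N)$. As stated, this is false: the output need not even be
integrable. We show that it always converges in measure, and that it converges
in $L^2$ under the boundedness assumption used tacitly in \cite{ES}, as well as
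for densities with $S,S^{-1}\in L^\infty$. After a small change in the
algorithm, $L^2$ convergence holds for every factorable $S$.

Section 2 fixes the notation and lists the classical facts we use. Section 3
contains the whole proof of the main theorem. The remaining sections concern the
algorithm: it is recalled in Section 4, its convergence is proved in Section 5,
and the counterexample is given in Section 6.

\section{Notation and preliminary observations}

All integrals are taken with respect to normalized Lebesgue measure, and points
of $\bT^N$ are written as $(t_1,\mbt')$. For a $d\times d$ matrix $A$ we put
$|A|=(\tr AA^*)^{1/2}$, and $\|F\|_p$ is the $L^p$ norm of $|F|$.

Let $S\in L^1(\bT^N)^{d\times d}$ be positive definite a.e. Since
$\log\det S\le\tr S$, the integral
\[
\ell(S)(\mbt')=\int_\bT\log\det S(t_1,\mbt')\,dt_1\in[-\infty,\infty)
\]
exists for a.e.\ $\mbt'$; for $N=1$ it is a number. We call $S$
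{\em factorable} if $\log\det S\in L^1(\bT^N)$, and {\em factorable in $t_1$}
if merely $\ell(S)>-\infty$ a.e.

We use three classical theorems.

\smallskip
{\bf (W)} (Wiener and Masani \cite{WM}.) {\em A factorable $S$ on $\bT$ has a
unique factor $S_+\in(\bH^2)^{d\times d}$ such that \eqref{MSF} holds,
$\det S_+$ is outer, and $S_+(0)$ is positive definite.} Since $\det S_+$ is
outer,
\begin{equation}\label{origin}
\log\det S_+(0)=\tfrac12\,\ell(S).
\end{equation}

{\bf (S)} (Smirnov; see \cite[p.~109]{Koo}.) {\em If $g,h\in\bH^p$ for some
$p>0$, $h$ is outer, and $g/h$ is essentially bounded on $\bT$, then
$g/h\in\bH^\infty$.}

\smallskip
{\bf (D)} (Dominated convergence, in the form given by Vitali's theorem.)
{\em On a finite measure space, let $f_n\to f$ in measure and
$|f_n|^p\le g_n$, where $1\le p<\infty$ and the sequence $g_n$ converges in
$L^1$. Then $f_n\to f$ in $L^p$.}

\smallskip
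Convergence in measure is preserved by any map that is continuous at almost
every value of the limit, as one sees by passing to a.e.\ convergent
subsequences. We apply this without comment to products, inverses, logarithms,
and Cholesky and polar factors.

If $S$ is factorable in $t_1$, its factor in the first variable is defined by
\[
S_{+,1}(\cdot,\mbt')=\big(S(\cdot,\mbt')\big)_+\quad\text{for a.e. }\mbt'.
\]
Note that $|S_{+,1}|^2=\tr S$. Measurability in $\mbt'$ is checked in the proof
of Theorem~\ref{main}.

Following \cite{ES}, we write $F_n\rightarrowtail F$ in $L^p(\bT^N)$ if
$\|F_n-F\|_p\to0$ and, in addition,
$F_n(\cdot,t_l,\dots,t_N)\to F(\cdot,t_l,\dots,t_N)$ in $L^p(\bT^{l-1})$ for
each $l=2,\dots,N$ and a.e.\ $(t_l,\dots,t_N)$.

\section{Stability of matrix spectral factorization}

\begin{lemma}\label{key}
Let $S$ and $T$ be factorable on $\bT$, and let $R=(S+T)/2$. Then $R$ is
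factorable and
\begin{equation}\label{ineq}
\big\|R_+^{-1}(S_+-T_+)\big\|_2^2\le 4\ell(R)-2\ell(S)-2\ell(T).
\end{equation}
\end{lemma}

\begin{proof}
The function $R$ is factorable because $R\ge S/2$. The quotients
$X=R_+^{-1}S_+$ and $Y=R_+^{-1}T_+$ satisfy
\begin{equation}\label{two}
XX^*+YY^*=2I\quad\text{a.e. on }\bT.
\end{equation}
Hence $X=\adj(R_+)S_+/\det R_+$ is bounded on $\bT$. By (S) its entries are in
$\bH^\infty$, so $\int X=X(0)=R_+(0)^{-1}S_+(0)$. This product of two positive
definite matrices has positive eigenvalues. Applying $1-x\le-\log x$ to each of
them and using \eqref{origin}, we get
\[
d-\tr X(0)\le-\log\det X(0)=\tfrac12\big(\ell(R)-\ell(S)\big).
\]
Likewise $d-\tr Y(0)\le\frac12(\ell(R)-\ell(T))$. Finally, by \eqref{two},
\[
|X-Y|^2\le2|X-I|^2+2|Y-I|^2=4(d-\re\tr X)+4(d-\re\tr Y),
\]
and integration gives \eqref{ineq}.
\end{proof}

The right-hand side of \eqref{ineq} is four times the integral of
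$\log\det\frac{S+T}2-\frac12\log\det ST$, which is known in matrix analysis as
the S-divergence \cite{Sra}.

Part (b) of the next theorem is \cite[Th.~7.1]{ES}. Factorability in $t_1$ is
just the condition under which the factors in it exist.

\begin{theorem}\label{main}
Let $S$ and $S^{(n)}$, $n=1,2,\dots$, be factorable in $t_1$ on $\bT^N$,
$N\ge1$.

{\rm(a)} If $S^{(n)}\to S$ in $L^1(\bT^N)$ and $\ell(S^{(n)})\to\ell(S)$ in
measure, then
\[
S^{(n)}_{+,1}\to S_{+,1}\quad\text{in }L^2(\bT^N).
\]

{\rm(b)} If $S^{(n)}\rightarrowtail S$ in $L^1(\bT^N)$ and
$\ell(S^{(n)})\to\ell(S)$ a.e., then
\[
S^{(n)}_{+,1}\rightarrowtail S_{+,1}\quad\text{in }L^2(\bT^N).
\]
\end{theorem}

\begin{proof}
(a) First let $N=1$, and put $R^{(n)}=(S+S^{(n)})/2$. Then $R^{(n)}\to S$ in
$L^1$ and
\[
\log\det(S/2)\le\log\det R^{(n)}\le\tr R^{(n)},
\]
so $\ell(R^{(n)})\to\ell(S)$ by (D). The Cauchy--Schwarz inequality and
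Lemma~\ref{key} give
\[
\|S^{(n)}_+-S_+\|_1^2\le
\big(4\ell(R^{(n)})-2\ell(S)-2\ell(S^{(n)})\big)\int_\bT\tr R^{(n)}\to0.
\]
Since $|S^{(n)}_+|^2=\tr S^{(n)}$, the convergence holds in $L^2$ by (D).

Now let $N\ge2$. We have just shown that on the circle $S_+\in L^2$ depends
continuously on the pair $(S,\ell(S))\in L^1\times\bR$. Therefore
$\mbt'\mapsto S_{+,1}(\cdot,\mbt')$ is measurable and defines an element of
$L^2(\bT^N)^{d\times d}$. Every subsequence has a further subsequence along
which, for a.e.\ $\mbt'$, both $S^{(n)}(\cdot,\mbt')\to S(\cdot,\mbt')$ in
$L^1(\bT)$ and $\ell(S^{(n)})(\mbt')\to\ell(S)(\mbt')$. Along it the left-hand
side of
\[
\int_\bT|S^{(n)}_{+,1}-S_{+,1}|^2\,dt_1\le2\int_\bT\tr(S^{(n)}+S)\,dt_1
\]
tends to $0$ a.e., by the case $N=1$. The right-hand side converges in
$L^1(\bT^{N-1})$, so (D) proves (a).

(b) Apply (a) on $\bT^N$, and then on $\bT^{l-1}$ to the restrictions with
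$(t_l,\dots,t_N)$ fixed. By Fubini's theorem, almost all of these restrictions
satisfy the hypotheses of (a).
\end{proof}

\section{Description of the multivariable algorithm}

We recall the algorithm of \cite[Sects.~5, 6]{ES} in the form needed for its
analysis.

\smallskip
{\bf Procedure 1} (factorization in the first variable). Let $T$ be factorable
on a torus whose first variable is $t$. Let $T=LL^*$ be the pointwise Cholesky
factorization, with $L$ lower triangular, and put $p_j=L_{jj}^2$. From
$\sum_jp_j\le\tr T$, $\prod_jp_j=\det T$, and $\log x\le x$ we obtain
\begin{equation}\label{pivot}
\log\det T-\tr T\le\log p_j\le p_j\le\tr T.
\end{equation}
Thus each $p_j$ is a factorable scalar function. Set
\[
f_j=(p_j)_{+,1},\qquad M=M[T]=L\,\diag\big(f_1/|f_1|,\dots,f_d/|f_d|\big).
\]
Then $T=MM^*$, and $M$ is lower triangular with diagonal $f_1,\dots,f_d$.

Let $\Pi_n$ be the operator which deletes the Fourier terms $t^k$ with
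$k<-(i-j)n$ from each entry $(i,j)$ with $i>j$, and leaves the other entries
unchanged. The $\Pi_n$ are orthogonal projections in $L^2$ which tend strongly
to the identity. They preserve the diagonal, so
\begin{equation}\label{trunc}
T^{\{n\}}:=(\Pi_nM)(\Pi_nM)^*\quad\text{satisfies}\quad\det T^{\{n\}}=\det T.
\end{equation}
The exact and the approximate factorization operators are
\[
\SF[T]=T_{+,1},\qquad\SF^{\{n\}}[T]=(T^{\{n\}})_{+,1}.
\]
The Janashia--Lagvilava method computes the latter from $\Pi_nM$ by solving
finite linear systems. The way it does so plays no role below.

\smallskip
{\bf Procedure 2} (exact recursion). Let $S$ be factorable on $\bT^N$. Starting
from $S_0=S$, define for $l=1,\dots,N$
\begin{equation}\label{rec}
F_l=\SF[S_{l-1}],\qquad G_l=\int_\bT F_l\,dt_l,\qquad S_l=G_lG_l^*.
\end{equation}
Here $F_l$ depends on $t_l,\dots,t_N$, and $G_l>0$ is its value at $t_l=0$.
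By the Cauchy--Schwarz inequality and \eqref{origin},
\begin{equation}\label{step}
\tr S_l\le\int_\bT|F_l|^2\,dt_l\le\int_\bT\tr S_{l-1}\,dt_l,\qquad
\log\det S_l=\ell(S_{l-1}),
\end{equation}
so each $S_l$ is again factorable. The multipliers $U_l=G_{l-1}^{-1}F_l$,
$2\le l\le N$, are unitary, and
\begin{equation}\label{prod}
S_+=F_1U_2\cdots U_N
\end{equation}
is the Helson--Lowdenslager factor of $S$. Indeed, \eqref{MSF} is clear.
Integration in $t_1,\dots,t_{l-1}$ turns \eqref{prod} into
$F_lU_{l+1}\cdots U_N$, which is analytic in $t_l$, so the required Fourier
coefficients vanish. Moreover $\int S_+=G_N>0$, and
$\log\det G_N=\frac12\int\log\det S$ by \eqref{step}.

\smallskip
{\bf Procedure 3} (approximate recursion). Choose positive integers
$n_1,\dots,n_N$ and run \eqref{rec} with $\SF^{\{n_l\}}$ in place of $\SF$ at
step $l$. Denote the results by $\wt F_l$, $\wt G_l$, $\wt S_l$, and put
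\[
\wt U_l=\wt G_{l-1}^{-1}\wt F_l,\qquad\wt S_+=\wt F_1\wt U_2\cdots\wt U_N.
\]
In \cite{ES} these two functions are called $\mathcal U_l^{\{n_1\dots n_l\}}$
and $S_{+,N}^{\{n_1\dots n_N\}}$. Relations \eqref{step} remain true with
tildes, because of \eqref{trunc} and because $\Pi_n$ is a contraction on each
circle. In particular, by induction,
\begin{equation}\label{samedet}
\det\wt S_l=\det S_l,\qquad l=0,1,\dots,N.
\end{equation}

\section{Convergence of the algorithm}

From the second step on, the density being truncated varies together with the
order of truncation. The following lemma covers this situation.

\begin{lemma}\label{joint}
Let $T^{(\nu)}$ and $T$ be factorable, $T^{(\nu)}\to T$ in $L^1$,
$\det T^{(\nu)}=\det T$ a.e., and $n=n(\nu)\to\infty$. Then
$\SF^{\{n\}}[T^{(\nu)}]\to\SF[T]$ in $L^2$.
\end{lemma}

\begin{proof}
We mark the objects built from $T^{(\nu)}$ in Procedure 1 by the superscript
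$(\nu)$. We have $L^{(\nu)}\to L$ in measure. By \eqref{pivot} and (D),
$p_j^{(\nu)}\to p_j$ and $\log p_j^{(\nu)}\to\log p_j$ in $L^1$. Hence
$f_j^{(\nu)}\to f_j$ in $L^2$ by Theorem~\ref{main}(a) with $d=1$. Thus
$M^{(\nu)}\to M$ in measure, and also in $L^2$ by (D), since
$|M^{(\nu)}|^2=\tr T^{(\nu)}$. Consequently
\[
\|\Pi_nM^{(\nu)}-M\|_2\le\|M^{(\nu)}-M\|_2+\|\Pi_nM-M\|_2\to0.
\]
So the densities $(\Pi_nM^{(\nu)})(\Pi_nM^{(\nu)})^*$ tend to $T$ in $L^1$.
They have the same determinant as $T$, and Theorem~\ref{main}(a) applies again.
\end{proof}

\begin{theorem}\label{alg}
Let $S$ be factorable on $\bT^N$, and let $\min(n_1,\dots,n_N)\to\infty$.

{\rm(a)} For each $l$, $\wt F_l\rightarrowtail F_l$ in $L^2(\bT^{N-l+1})$. In
particular, $\SF^{\{n_1\}}[S]\rightarrowtail S_{+,1}$ in $L^2(\bT^N)$.

{\rm(b)} $\wt S_+\to S_+$ in measure.

{\rm(c)} If $V_l=\wt U_l(\wt U_l^*\wt U_l)^{-1/2}$ is the unitary polar factor
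of $\wt U_l$, then
\[
\wt F_1V_2\cdots V_N\to S_+\quad\text{in }L^2(\bT^N).
\]

{\rm(d)} $\wt S_+\to S_+$ in $L^2(\bT^N)$ if the multipliers
$\wt U_2,\dots,\wt U_N$ are uniformly bounded, and also if
$S,S^{-1}\in L^\infty(\bT^N)^{d\times d}$.
\end{theorem}

\begin{proof}
Take any sequence of multi-indices with $\min n_l\to\infty$. Suppose that
$\wt S_{l-1}\to S_{l-1}$ in $L^1$, which is trivially so for $l=1$. By
\eqref{samedet} and Lemma~\ref{joint}, $\wt F_l\to F_l$ in $L^2$. Hence
$\wt G_l\to G_l$ in $L^2$ and $\wt S_l\to S_l$ in $L^1$. By induction,
$\wt F_l\to F_l$ in $L^2$ for all $l$. For $k>l$, the first $l$ steps of the
recursion commute with fixing $(t_k,\dots,t_N)$, and almost every such
restriction of $S$ is factorable. Applying what we have proved to these
restrictions gives (a).

It follows that $\wt U_l\to U_l$ in measure, which gives (b). Since $U_l$ is
unitary, $V_l\to U_l$ in measure as well. Now (c) follows from (D), because
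$|\wt F_1V_2\cdots V_N|^2=|\wt F_1|^2$ converges in $L^1$. The first case of (d)
follows in the same way from $|\wt S_+|\le C|\wt F_1|$.

Finally, let $S$ and $S^{-1}$ be bounded, so that $\tr S\le c$ and
$\det S\ge1/c$ for some $c$. By \eqref{step}, every $\wt S_l$ obeys the same
bounds, and $\int|\wt F_l|^2\,dt_l\le c$. Hence the $\wt G_l^{-1}$ are uniformly
bounded. With $\wt U_1=\wt F_1$ and $U_1=F_1$, we conclude that
$\int|\wt U_l|^2\,dt_l\le C^2$ a.e.\ for a constant $C$, and that
$\wt U_l\to U_l$ in $L^2$ by (D). Write
\[
\wt S_+-S_+=\sum_{l=1}^N\wt U_1\cdots\wt U_{l-1}(\wt U_l-U_l)U_{l+1}\cdots U_N.
\]
Integrating successively in $t_1,\dots,t_{l-1}$, we see that the $L^2$ norm of
the $l$th term is at most $C^{l-1}\|\wt U_l-U_l\|_2$, which tends to $0$.
\end{proof}

\begin{remark}
The product in (c) need not be of analytic type. Its orthogonal projection onto
the functions of analytic type is at least as close to $S_+$, so it converges
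too.
\end{remark}

\section{A counterexample}

The last step of \cite[Sect.~7]{ES} treats the multipliers $\wt U_l$ as
uniformly bounded. They need not be unitary, however, because $\wt F_l$
factorizes a truncation of $\wt S_{l-1}$ and not $\wt S_{l-1}$ itself. We show
that some hypothesis is really needed in Theorem~\ref{alg}(d).

Let $N=d=2$, write $(x,y)$ for $(t_1,t_2)$, and put
\[
\xi=\frac1{2y-1}=\sum_{k=1}^\infty(2y)^{-k},\qquad
B=\begin{pmatrix}1&0\\ \xi&1-y\end{pmatrix},\qquad
K=B\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
The matrix function $S=KK^*$ is bounded and rational. It is factorable, since
$\det S=|1-y|^2$.

\begin{proposition}
For this $S$ and all $n_1,n_2\ge1$, the output $\wt S_+$ is not integrable on
$\bT^2$.
\end{proposition}

\begin{proof}
Direct multiplication shows that the triangular factor of $S$ with respect to
$x$ is
\[
M[S]=\frac1{\sqrt2}\begin{pmatrix}2&0\\2\xi+(1-y)x^{-1}&|1-y|\end{pmatrix}.
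\]
It is unchanged by $\Pi_{n_1}$, so $\wt F_1=S_{+,1}$. For $y\ne1$, the matrix
$K$ is a polynomial in $x$ whose determinant is a nonzero constant, so it is
outer in $x$. Therefore $\wt F_1=KW$ and $\wt G_1=BW$, where $W(y)$ is the
unitary matrix for which $BW>0$. In particular, $\wt S_1=BB^*$.

The functions $1$ and $1-y$ are outer and positive at the origin, so
$M[\wt S_1]=B$. Let $B'=\Pi_{n_2}B$. This matrix is $B$ with $\xi$ replaced by
$\xi-(2y)^{-n_2}\xi$. We have $\wt F_2=B'V$ with $V(y)$ unitary, and hence
\[
\wt S_+V^*=KB^{-1}B'
=K\begin{pmatrix}1&0\\-(2y)^{-n_2}\xi/(1-y)&1\end{pmatrix}.
\]
The first row of $K$ is $(1,x)$, and $|\xi|\ge1/3$ on $\bT$. Looking at the
upper left entry, we find
\[
|\wt S_+(x,y)|\ge\frac{2^{-n_2}}{3\,|1-y|}-1,
\]
and the right-hand side has infinite integral.
\end{proof}

\end{document}
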